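\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\par\vspace{0.7cm}\noindent{\large #1}\par\nopagebreak\vspace{0.3cm}}
\newcommand{\head}[1]{\par\vspace{0.25cm}\noindent\underline{#1}\par\nopagebreak\vspace{0.1cm}}
\newenvironment{result}[1]{\begin{quote}\textbf{#1.}\ \slshape}{\end{quote}}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\begin{center}
{\Large\bf Unitary mixing at arbitrary integer spin\\[0.2cm]
and the poles of dressed propagators.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.8cm}
\noindent{\large Abstract}
\vspace{0.4cm}

We study the joint dressing of massive fields of integer spin and ask
when the full propagator can be kept free of ghost, tachyon and complex
poles. For the scalar--vector and tensor--vector--scalar systems the
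answer is given by the signature of one matrix. A field of spin three
or higher, dressed alone, never has a K\"all\'en--Lehmann propagator,
whatever form factors, contact terms and subtractions are used. When
mixing with further fields is allowed, we find a necessary and
sufficient condition for any spin. It depends only on which moments of
the absorptive parts diverge and on the parities of the corresponding
spins. The condition holds also for any number of coupled fields with
nondegenerate absorptive parts.

\newpage
\sect{1.\ Introduction.}

A tensor field has more components than the particle it describes, and
loops bring the extra components into play. For a vector field this was
studied by Kaloshin~\cite{K}. If the current is not conserved, the
longitudinal part of the vector propagator is dressed together with a
scalar propagator. In~\cite{K} the coupled Dyson equations were solved,
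and the $\pi-a_1$ system was renormalized so that the longitudinal part
acquires no pion pole. It was also suggested there that spin 2 should
mix in a similar way with spins 1 and 0.

The algebraic side of the problem has since been developed for the
$\xi$--gauge~\cite{KR}, for any number of scalars and vectors to all
orders~\cite{Lew}, and for the Rarita--Schwinger field~\cite{KL}. Less
is known about the poles. Extra poles were found in particular resummed
propagators of spin 1~\cite{KNT} and of higher spins~\cite{Criado}.
For a single scalar function they can be counted by the argument
principle~\cite{HK}, and for free Lagrangians they are analysed with
spin projectors, see e.g.~\cite{Marzo}. We know of no result which
decides, for given loops and arbitrary spin, whether some
renormalization avoids them.

Here we obtain such a result. The main point is that covariance ties
the different spin components together at $p^2=0$ with alternating
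signs, while unitarity tends to make all of them positive. We first
treat the system of~\cite{K}, with any number of fields and channels,
and then the spin 2 system. Next we show that from spin 3 on a field
cannot be dressed consistently without partners. The general criterion,
together with a construction of the propagator, is given in Section~6.

\sect{2.\ Formalism of mixing for arbitrary spin.}

Take a finite set of massive symmetric traceless tensor fields $\Phi_a$
of ranks $n_a$, in the unitary gauge. A trace, if present, counts as a
separate field. Put $s=p^2$ and $w=\sqrt s$. In the rest frame $\Phi_a$
has one component of each spin $j=0,\dots,n_a$, and we normalize these
components by the Euclidean norm. Only equal spins mix, so the Dyson
system splits into blocks with the solution
\begin{equation}
G^{(j)}\equiv-\Pi^{(j)}=-\bigl[K^{(j)}\bigr]^{-1},\qquad
K^{(j)}=K_0^{(j)}+J^{(j)} .
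\label{dyson}
\end{equation}
The signs are those of~\cite{K}. A free scalar has $K_0=s-\mu^2$, and a
free vector has $K_0^{(1)}=s-M^2$, $K_0^{(0)}=M^2$.

The loops $J$ are regarded as known. They are dispersion integrals over
$s>s_0>0$ with Hermitian subtraction polynomials. Unitarity gives
\[
\rho^{(j)}=\Img J^{(j)}(s+i0)\ge0,\qquad \Img A\equiv(A-A^\dagger)/2i .
\]
We assume only that
$\int\tr\rho^{(j)}\,s^{-l}ds/(s-s_0)<\infty$ for some $l$.

Elements joining an even rank to an odd one are odd in $w$, and the
others are even. Let $\epsilon$ be the diagonal matrix with entries
$n_a$ mod 2. Then $g=w^\epsilon Gw^\epsilon$ is a function of $s$. We
call the dressing {\sl admissible} if the covariant propagator is
regular at $p^2=0$ and every block has the K\"all\'en--Lehmann form
\begin{equation}
g(s)=P(s)+s^l\int_{s_1}^\infty\frac{d\sigma(s')}{s'^{\,l}(s'-s)},
\qquad s_1>0,\quad d\sigma\ge0,
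\label{KL}
\end{equation}
with a Hermitian polynomial $P$. Stable particles and resonances are
allowed. Complex poles, spacelike poles and residues of the wrong sign
on the first sheet are not. A scalar function of the form (\ref{KL})
will also be called admissible. The diagonal elements of $J$, and those
of an admissible $G$, are such functions.

\head{Conditions at $s=0$.}

Consider the propagator or the loop of one field of rank $n$. With
mixed indices it is an operator on the representation $(n/2,n/2)$, and
its eigenvalues are $(-1)^jG^{(j)}$. Expand it in powers of $p$. The
space of operators contains $(l/2,l/2)$ once for each
$l=0,2,\dots,2n$, and for no other $l$. Homogeneous polynomials of
degree $d$ in $p$ consist of $(l/2,l/2)$ with $l=d,d-2,\dots$, once
each. So there are no covariant terms of odd degree, and there are
$\min(k,n)+1$ terms of degree $2k$. They are $s^{k-i}(W^2)^i$ with
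$i\le\min(k,n)$, where $W^2=-s\,j(j+1)$ is the squared Pauli--Lubanski
vector. Writing $G^{(j)}=\sum_kG^{(j)}_ks^k$, we obtain
\begin{equation}
(-1)^j\,G^{(j)}_k=p_k\bigl(j(j+1)\bigr),\qquad
p_k\ \mbox{a polynomial of degree}\le k .
\label{C}
\end{equation}
This is a restriction only for $k\le n-1$. Conversely, functions which
are analytic at zero and obey (\ref{C}) combine into
$\sum_{i\le n}f_i(s)(W^2)^i$ with $f_i$ analytic at zero.

\head{Positive dispersion integrals.}

A Herglotz function is a scalar or matrix function, analytic in the
upper half--plane, with $\Img F\ge0$. It is a Hermitian constant, plus a
nonnegative linear term, plus a once subtracted Cauchy integral of a
positive measure. If $\det F\not\equiv0$, then $-F^{-1}$ is also a
Herglotz function~\cite{GT}.

A Stieltjes function is a nonzero function
$Y=c+\int_{s_1}^\infty d\tau(s')/(s'-s)$ with $c\ge0$ and $d\tau\ge0$.
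The functions $L=-1/Y$ are exactly the nonzero functions~\cite{SSV}
\begin{equation}
L(s)=-\beta+\alpha(s-s_1)+(s-s_1)\int_{s'>s_1}
\frac{d\lambda(s')}{(s'-s_1)(s'-s)},\qquad \alpha,\beta,d\lambda\ge0 .
\label{L}
\end{equation}
Here $d\lambda\ge\Img L\,ds/\pi$, so that
$\int^\infty\Img L\,ds/s^2<\infty$.

Every admissible scalar function $G\not\equiv0$ can be written as
\begin{equation}
G(s)=Q(s)\,Y(s),\qquad d\sigma=Q\,d\tau,
\label{QY}
\end{equation}
with a real polynomial $Q$ and a Stieltjes function $Y$ with the same
$s_1$. Factorizations of this type are classical~\cite{WJM}, and the
proof is short. If $\sigma=0$, take $Y=1$. Otherwise choose $l>\deg P$
and replace $\sigma$ by finitely many atoms $x_1<x_2<\cdots$. Between
neighbouring atoms the resulting function runs from $-\infty$ to
$+\infty$, so it has a zero $y_i$. The ratio
$\prod(y_i-s)/\prod(x_i-s)$ is a Stieltjes function, and the remaining
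factor is a polynomial of degree at most $l$. If we normalize by
$Y(0)=1$, then $Y=\int s'\,d\varpi/(s'-s)$ with a probability measure
$\varpi$ on the compact set $[s_1,\infty]$. As the atoms approximate
$\sigma$, a subsequence of these measures converges. The limit $Y$ has
no zeros off the cut, so the polynomials converge too.

Two consequences will be needed. Limits in them are taken along the
imaginary axis.

\smallskip\noindent
(a) If $G\not\equiv0$ is admissible, then either $|sG|\to\infty$, or
$G=\int d\sigma/(s'-s)$ and $sG\to-\int d\sigma<0$. Indeed,
$|sY|\to\infty$ unless $c=0$ and $\int d\tau<\infty$, and in that case
$sY\to-\int d\tau$.

\smallskip\noindent
(b) If $G$ is admissible and $G=O(s)$, then
\[
G=G(0)+\alpha s+s\int\frac{d\sigma(s')}{s'(s'-s)},\qquad \alpha=\lim G/s ,
\]
and $G$ is a Herglotz function when $\alpha\ge0$. To see this, apply
(a) to $[G-G(0)-sG'(0)]/s^2$.

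\sect{3.\ The $\pi-a_1$ system.}

Let any number of scalars and vectors be dressed by any number of
channels. In the block $j=0$ we multiply the rows and columns of the
components $V^0$ by $w$, which is the Stueckelberg substitution. We get
\begin{equation}
\cK(s)=\begin{pmatrix}K_{SS}&sK_{SV}\\ sK_{SV}^\dagger&sK_L\end{pmatrix},
\qquad r=\Img\cK\ge0 .
\end{equation}
Suppose that $\cK$ is given by a twice subtracted dispersion
relation.\footnote{This covers the $\pi\sigma$ loops of~\cite{K}, with
the choice $F=0$ made there, and the fermion loops of Higgs and gauge
bosons.} Suppose also that the signs at zero are those of free fields,
$K_{SS}(0)<0$ and $K_L(0)>0$. Then
\begin{equation}
m(s)\equiv\frac{\cK(s)}{s}=\frac{\cK(0)}{s}+\cK'(0)
+\frac s\pi\int\frac{r(s')\,ds'}{s'^{\,2}(s'-s)} .
\end{equation}
Since $\cK(0)\le0$, each term is a Herglotz function, and hence so is
$-m^{-1}$. The propagator $-\cK^{-1}=-m^{-1}/s$ therefore has no
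complex poles. Its spectral measure is positive for $s>0$ and negative
for $s<0$.

On the negative axis $m$ is nondecreasing, and it is positive definite
near $s=0$. An eigenvalue cannot vanish on an interval, because
$\det m$ is analytic. So an eigenvalue has one zero if it is negative
at $s\to-\infty$, and none otherwise. When $\int r\,ds/s^2$ converges
we may write
\begin{equation}
\cK(s)=Zs+\cK(0)+\frac s\pi\int\frac{r(s')\,ds'}{s'(s'-s)},
\qquad Z=m(-\infty).
\label{Z}
\end{equation}
Counting poles by the rank of the residue, we have:

\begin{result}{Result 1}
Under these assumptions the only unphysical poles of the block are
spacelike ghosts. Their number equals the number of negative
eigenvalues of $m(s)$ at $s\to-\infty$. In the case (\ref{Z}) the block
has the form (\ref{KL}) if and only if $Z\ge0$.
\end{result}

For the $\pi\sigma$ channel, the renormalization of~\cite{K}
gives\footnote{We follow Section~3 of~\cite{K}. In the Appendix of that
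paper $J_{11}$ is printed with $H$ in place of $sH$.}
\begin{gather*}
K_{SS}=s-\mu^2+g_1^2\bigl[\hat H(s)-\hat H(\mu^2)-(s-\mu^2)\hat H'(\mu^2)\bigr],\\
K_{SV}=g_1g_2\bigl[H(s)-H(\mu^2)\bigr],\qquad K_L=\tilde M^2+g_2^2H(s).
\end{gather*}
Here $\hat H=sH$ and $H=\pi^{-1}\int\varrho_2(s')\,ds'/[s'(s'-s)]$,
where $\varrho_2$ is the two--body phase space factor, which tends to 1
at infinity. Since $H(-\infty)=0$, the entries of $Z$ are
$Z_{11}=1-g_1^2\hat H'(\mu^2)$, $Z_{12}=-g_1g_2H(\mu^2)$ and
$Z_{22}=\tilde M^2$. For nonzero couplings the condition $Z\ge0$ reads
\begin{equation}
\tilde M^2>0,\qquad
g_1^2\left[\hat H'(\mu^2)+\frac{g_2^2H^2(\mu^2)}{\tilde M^2}\right]\le1 .
\label{bound}
\end{equation}
It implies the assumed signs, since
$K_{SS}(0)=-\mu^2Z_{11}-g_1^2\hat H(\mu^2)$ and $H(0)>0$.

So the removal of the pion pole from the longitudinal part does not by
itself exclude extra poles. One needs also the bound (\ref{bound}), in
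which the second term is due to the mixing. The transverse loop
of~\cite{K} has $\rho\sim s$. If $K^{(1)}(0)<0$, the same argument
shows that it gives exactly one spacelike ghost, the usual Landau pole.

\sect{4.\ The tensor--vector--scalar system.}

Now add a Fierz--Pauli field $h^{\mu\nu}$~\cite{FP}. Besides spin 2 it
contains the spin 1 component $v=\sqrt2\,h^{0i}$ and two spin 0
components, $h=h^{00}$ and $t=h^{ii}/\sqrt3$. The bare blocks are (see
Appendix)
\begin{equation}
K_0^{(2)}=s-M^2,\quad K_0^{(1)}=M^2,\quad
K_0^{(0)}=\begin{pmatrix}0&-\sqrt3M^2\\-\sqrt3M^2&-2(s-M^2)\end{pmatrix}.
\label{FPb}
\end{equation}
The block $j=2$ is a single function of the scalar type. The block
$j=1$ has the structure of Section~3, with $v$ in the place of $V^0$
and the $V^i$ in the place of the scalars. Result~1 applies to both.

The block $j=0$ is different, because $t$ has a kinetic term of the
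wrong sign. Put $h=s\chi$ and rescale the $V^0$ by $w$ as before. Let
$\psi$ denote all variables other than $\chi$. Suppose that the
rescaled matrix $\cK$ has the form (\ref{Z}), with $\rho_{hh}\not\equiv0$.
The Appendix shows that such subtractions are compatible with
covariance. Since $\cK_{\chi\chi}=s^2K_{hh}$ and $\cK_{\chi\psi}=O(s)$,
the $\chi$ row of $\cK(0)$ vanishes, and
\begin{equation}
Z_{\chi\chi}=-I<0,\qquad I=\frac1\pi\int\rho_{hh}\,ds .
\end{equation}

We again assume the free signs at $p=0$. This means that $K^{(0)}(0)$
is positive definite on the $V^0$, and that on $h$, $t$ and the scalars
it is nondegenerate with one positive eigenvalue. For small negative
$s$ the rescaling reverses the sign of the $V^0$ block. So there $\cK$
has one positive eigenvalue, and all the others are negative.

If $Z$ has two or more negative eigenvalues, then $\cK$ has at least two
positive ones at $s\to-\infty$. Hence $\det\cK$ has a spacelike zero.

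If $Z$ has only one, a constant shift $\chi\to\chi+c^\dagger\psi$ brings
it to the form $\diag(-I,Z')$ with $Z'\ge0$. The shift leaves $\cK(0)$
unchanged and turns $r$ into some $r'\ge0$. Now divide the $\chi$ row
and column by $s$. The new matrix $\tilde\cK$ has the entries
\begin{gather*}
\tilde\cK_{\chi\chi}=\frac1\pi\int\frac{r'_{\chi\chi}\,ds'}{s'^{\,2}(s'-s)},\qquad
\tilde\cK_{\chi\psi}=\frac1\pi\int\frac{r'_{\chi\psi}\,ds'}{s'(s'-s)},\\
\tilde\cK_{\psi\psi}=Z's+\cK_{\psi\psi}(0)
+\frac s\pi\int\frac{r'_{\psi\psi}\,ds'}{s'(s'-s)} ,
\end{gather*}
so it is a Herglotz function. For $s<0$ its largest eigenvalue is at
least $\tilde\cK_{\chi\chi}>0$. The others are nondecreasing and are
negative near zero, so they never vanish for $s<0$. Thus
$-\tilde\cK^{-1}$ is a Herglotz function with no spacelike poles. The
original components are combinations of the new ones with coefficients
polynomial in $w$, and $G^{(0)}$ is regular at zero. This proves:

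\begin{result}{Result 2}
Under these assumptions the spin 0 block of the
tensor--vector--scalar system has the form (\ref{KL}) if and only if
$Z$ has exactly one negative eigenvalue. Otherwise it has a spacelike
pole.
\end{result}

For the tensor field alone the condition is
$Z_{\chi t}^2+I\,Z_{tt}\ge0$. With the free values of $Z_{\chi t}$ and
$Z_{tt}$ it would read $2I\le3M^4$, so it holds at weak coupling.

\sect{5.\ A single field of higher spin.}

Let a field of rank $n\ge3$ be dressed without partners. Denote the
components of its bare propagator by $F_j$, so that
\begin{equation}
G^{(j)}=\frac{F_j}{1-F_jJ^{(j)}},\qquad
F_n=\frac1{M^2-s}+\mbox{polynomial},\qquad M^2>0 .
\label{single}
\end{equation}
For $j<n$ the $F_j$ are real polynomials. These contact terms, and the
subtraction polynomials of the loop, are arbitrary except that both
$F_j$ and $J^{(j)}$ obey (\ref{C}). About the absorptive parts we
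assume only $\rho^{(n)}\not\equiv0$. We suppose that all $G^{(j)}$ are
admissible and shall reach a contradiction.

Call a sector active if $J^{(j)}\not\equiv0$, and passive otherwise.
The sector $j=n$ is active. Two remarks apply to any active sector with
$F\not\equiv0$.

First, $1/F$ and $1/G$ are $O(s)$ by (a). Hence $J=1/F-1/G=O(s)$.

Second, suppose that $F$ is unbounded and $FJ\to\infty$. Then
$G\simeq-1/J$, and by (a) the ratio $G/s$ has a nonnegative limit. By
(b), $G$ is a Herglotz function, and so is $K=-1/G$. The loop has a
spectral density, so $(y-s)J\to0$ when $s$ approaches a real point $y$
vertically. Therefore the rational function $-1/F=K-J$, which vanishes
at infinity, is a sum of terms $r_i/(y_i-s)$ with real $y_i$ and
$r_i>0$. It follows that $F\simeq\alpha s$ with $\alpha>0$.

The argument now has four steps.

\smallskip\noindent
1. If $F$ grows faster than $s$, then $FJ\to\infty$ by (a), which
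contradicts the second remark. So in active sectors the polynomial part
of $F$ is at most linear. Apply (\ref{C}) to $F$ at order $k=2$. The
polynomial $p_2$ is nonzero at $j=n$ and vanishes at every active
$j<n$, so there are at most two such sectors. Since $n\ge3$, some
sector is passive. Condition (\ref{C}) at $k=0$ then gives
$J^{(j)}(0)=0$ for all $j$.

\smallskip\noindent
2. Suppose that $F$ has a linear term in an active sector. Applying (a)
to $J/s$, we see that $|J|$ is bounded below at infinity. So
$FJ\to\infty$. By the second remark $K$ is a Herglotz function and
$F\simeq\alpha s$ with $\alpha>0$. Then $\lim J/s=\lim K/s\ge0$, and by
(b) $J$ increases strictly on the negative axis up to $J(0)=0$. Hence
$FJ$ runs from $0$ at $s=0$ to $+\infty$ at $s=-\infty$. It passes
through 1, where $G$ has a spacelike pole. So in all active sectors the
polynomial part of $F$ is constant.

\smallskip\noindent
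3. Condition (\ref{C}) for $F$ at $k=1$ now allows at most one active
$j<n$. At least $n-1\ge2$ sectors are therefore passive, and (\ref{C})
for $J$ at $k=1$ gives $J^{(j)}=O(s^2)$ at zero for all $j$. By the
first remark and (b), the coefficient of $s^2$ in $J^{(n)}$ is
$\pi^{-1}\int\rho^{(n)}ds/s^3>0$. So (\ref{C}) at $k=2$ allows at most
two passive sectors. The only remaining case is $n=3$ with exactly one
active sector $j_*<3$.

\smallskip\noindent
4. In an active sector with $F\not\equiv0$, the function $J/s^2$ is
admissible and $O(1/s)$. By (a), $J/s\to-c<0$. If $F$ tended to a
nonzero constant, we would have $sG\to1/c>0$, contrary to (a). Hence
$F_3=1/(M^2-s)$ and $F_{j_*}\equiv0$. But (\ref{C}) at $k=0$ requires
$F_{j_*}(0)=\pm1/M^2$. This is the contradiction.

\begin{result}{Result 3}
For $n\ge3$ and $\rho^{(n)}\not\equiv0$, the dressing (\ref{single}) is
never admissible. This holds for every coupling strength, for arbitrarily
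soft form factors, and for all contact terms and subtractions.
\end{result}

The value $n=3$ cannot be lowered. For $n=2$ take
\begin{gather*}
F_2=\frac1{M^2-s},\qquad F_1=-\frac1{M^2},\qquad
F_0=\frac1{M^2}-\frac s{2M^4},\\
J^{(2)}=\frac{s^2}\pi\int\frac{\rho\,ds'}{s'^{\,2}(s'-s)},\qquad
J^{(1)}=J^{(0)}=0 .
\end{gather*}
Both sets obey (\ref{C}). If $\int\rho\,ds/s^2\le\pi$, then $K^{(2)}$ is
a Herglotz function which is negative for $s\le0$, and the dressing is
admissible.

\sect{6.\ Mixing of arbitrary spins.}

We now let the fields $\Phi_a$ mix with each other, and also with any
further fields which have no loops of their own. Elimination of the
latter turns $K_0$ into a rational function of $p$. Conversely, any
covariant Hermitian rational function can be written as $P(p)/d(s)^2$.
It then arises from the local Lagrangian
$X^\dagger PX+[\Lambda^\dagger(\Phi-dX)+\mbox{h.c.}]$ with auxiliary
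fields $X$ and $\Lambda$. So the question is whether (\ref{dyson}) is
admissible for some covariant rational $K_0$. We exclude the trivial
possibility that a diagonal element of $G$ vanishes identically.

To each field $\Phi_a$ we attach two families of densities,
\begin{equation}
\rho_j^+=\rho^{(j)}_{aa},\qquad
\rho_j^-=\min_{v_a=1}\,v^\dagger\rho^{(j)}v,\qquad j=0,\dots,n_a .
\end{equation}
They coincide when there is only one field. For a family
$\rho_0,\dots,\rho_n$ define the sets of spins
\begin{equation}
I_k=\Bigl\{\,j:\ \int^\infty\rho_j(s)\,s^{k-1}ds=\infty\Bigr\}.
\end{equation}
We say that the family passes the {\sl parity test} if
\begin{equation}
\parbox{0.84\textwidth}{\slshape $I_{-1}$ is empty and, for each
$k=0,\dots,n-1$, the parity of $j$ changes at most $k$ times as $j$
runs through $I_k$ in increasing order.}
\label{test}
\end{equation}
The condition on $I_k$ is equivalent to the existence of a polynomial
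$p$ of degree at most $k$ such that $(-1)^jp(j(j+1))>0$ for all
$j\in I_k$. Indeed, each change of parity requires one zero of $p$, and
one is enough.

\head{Necessity of the test.}

Almost everywhere on the cut $\Img G=G^\dagger\rho\,G$. Hence the
diagonal element of the field $\Phi_a$, which we denote simply by
$G^{(j)}$, satisfies
\begin{equation}
\Img G^{(j)}\ge\rho_j^-\,|G^{(j)}|^2 .
\end{equation}
Write $G^{(j)}=QY$ as in (\ref{QY}). For $L=-1/Y$ we have
$\Img L=Q\Img(-1/G^{(j)})\ge0$. Thus $Q\ge0$ where $\rho_j^->0$, and
(\ref{L}) gives $\int^\infty|Q|\rho_j^-ds/s^2<\infty$. In particular
$I_{-1}$ is empty.

If $j\in I_k$, it follows that $\deg Q\le k$ and that the leading
coefficient of $Q$ is positive. For such $Q$ the coefficient of $s^k$
in $Q(s)/(s'-s)$ is $Q(s')/s'^{\,k+1}$. Therefore
\begin{equation}
G^{(j)}_k=c\,Q_k+\int\frac{d\sigma(s')}{s'^{\,k+1}}>0,\qquad j\in I_k,
\end{equation}
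where $Q_k\ge0$ is the coefficient of $s^k$ in $Q$. Comparison with
(\ref{C}) shows that the family $\rho^-$ passes the test.

\head{A covariant propagator with excess absorption.}

Conversely, let the family $\rho_j=\rho_j^+$ of a field of rank $n$
pass the test. Let ${\cal C}_j$ be the set of admissible functions $B$
with $s_1=s_0$ such that $\Img B\ge\gamma\rho_j|B|^2$ for some
$\gamma>0$. This is a convex cone, because
$|B_1+B_2|^2\le2|B_1|^2+2|B_2|^2$. By (\ref{L}) it contains the
functions
\begin{equation}
B(s)=Q(s)\left[z-s-\gamma\,\frac{s-s_0}\pi
\int\frac{Q(s')\rho_j(s')\,ds'}{(s'-s_0)(s'-s)}\right]^{-1},\qquad z>s_0,
\label{gen}
\end{equation}
where $Q$ is any polynomial, nonnegative on the cut, for which the
integral converges.

As $\gamma\to0$, the Taylor coefficients of (\ref{gen}) at zero tend to
those of $Q/(z-s)$. The choice $Q=1$ is always allowed and gives
$1/(z-s)$. If $j\notin I_k$, then $\deg Q=k+1$ is allowed. In that case
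$Q=zs^k$ with $z\to\infty$ gives $+s^k$, and $Q=(s-s_0)s^k$ with
$z\to s_0$ gives $-s^k$.

Consider the space of coefficients $B_k^{(j)}$ with $k\le n-1$, modulo
the subspace defined by (\ref{C}). We claim that the product of the
cones ${\cal C}_j$ fills this quotient. If it does not, there is a
nonzero functional $\sum y_{jk}B_k^{(j)}$ which vanishes on the
subspace and is nonnegative on each cone. By the limits just found,
\[
y_{jk}=0\quad(j\notin I_k),\qquad
\sum_ky_{jk}\,z^{-k-1}\ge0\quad(z>s_0).
\]
Let $k$ be the lowest order for which some $y_{jk}\ne0$. Taking
$z\to\infty$, we see that $y_{jk}\ge0$ for all $j$. Take the polynomial
$p$ supplied by the test, put $B_k^{(j)}=(-1)^jp(j(j+1))$, and set the
other orders to zero. This vector obeys (\ref{C}), yet the functional
is positive on it. The claim follows.

Now start from elements of ${\cal C}_j$ whose imaginary parts are
positive almost everywhere on the cut. They are given by (\ref{gen})
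with $Q=1$, after adding to $\rho_j$ a positive function such as
$(s-s_0)e^{-s/s_0}$. By the claim we can add further elements of the
cones so that the sums obey (\ref{C}). Finally, multiply all the sums
by one small constant. If there are $N$ fields, we obtain for each of
them a covariant admissible propagator $B_a$ with
\begin{equation}
\Img B_a^{(j)}>0,\qquad \Img\bigl(-1/B_a^{(j)}\bigr)\ge N\rho^{(j)}_{aa}.
\label{excess}
\end{equation}

\head{Removal of the excess.}

It remains to replace the excess of absorption by finitely many poles
of $K_0$ and to restore the off--diagonal loops. Fix $j$ and omit it.
We shall construct $\kappa=-g^{-1}$, whose absorptive part must be
$\varrho=w^{-\epsilon}\rho\,w^{-\epsilon}$.

Factorize $s^{\epsilon_a}B_a=Q_aY_a$ and put $q_a=\deg Q_a$. By
(\ref{excess}), $Q_a\ge0$ on the cut. Let $L_a=-1/Y_a$ have the measure
$\lambda_a$ in (\ref{L}). Then
$d\lambda_a\ge NQ_a\varrho_{aa}\,ds/\pi$. A nonnegative matrix of size
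at most $N$ is bounded by $N$ times its diagonal part. Hence, with
$Q=\diag Q_a$,
\begin{equation}
d\nu=\diag(d\lambda_a)-Q^{1/2}\varrho\,Q^{1/2}\,ds/\pi\ \ge\ 0 .
\end{equation}

Richter's theorem~\cite{Richter} states that a positive measure can be
replaced by finitely many positive atoms without changing the integrals
of a given finite set of integrable functions. Write
$d\nu={\cal W}\,d(\tr\nu)$ with ${\cal W}\ge0$, and apply the theorem to
$\tr\nu$ on the set where all $Q_a\ne0$. Any atoms of $\nu$ at the
zeros of the $Q_a$ are diagonal, and we keep them. We get a positive
matrix measure $\hat\nu$ with finitely many atoms. Put
$\delta=\hat\nu-\nu$ and $d\delta'_{ab}=d\delta_{ab}/\sqrt{Q_aQ_b}$ for
$a\ne b$. For any chosen $l$ we can arrange that
\begin{align}
\int\frac{s^i\,d\delta_{aa}}{s-s_0}&=0,\qquad -l\le i\le-1,
\label{mom1}\\
\int\frac{s^i\,d\delta'_{ab}}{s-s_0}&=0,\qquad -l\le i\le\tfrac12(q_a+q_b)-1 .
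\label{mom2}
\end{align}
The integrals (\ref{mom2}) converge by the Cauchy--Schwarz inequality,
because $\int Q_a\varrho_{aa}\,ds/s^2<\infty$. Define
\begin{equation}
\begin{split}
\kappa_{aa}&=\frac1{Q_a(s)}\left[L_a(s)+(s-s_0)
\int\frac{d\delta_{aa}(s')}{(s'-s_0)(s'-s)}\right],\\
\kappa_{ab}&=(s-s_0)\int\frac{d\delta'_{ab}(s')}{(s'-s_0)(s'-s)},\qquad a\ne b .
\end{split}
\label{kappa}
\end{equation}
By construction, $\kappa$ is a dispersion integral of $\varrho$ plus a
rational function. So the corresponding $K_0=K-J$ is rational.

The conditions with negative $i$ show that $G-\diag B_a$ vanishes at
$s=0$ to an order which grows without bound with $l$. The spin
projectors and transition operators have poles of bounded order at
$w=0$. For large $l$, therefore, the blocks combine into a covariant
propagator which is regular at $p^2=0$ and has nonzero diagonal
elements.

To verify (\ref{KL}), put $x=\sqrt{s-s_0}$, so that the first sheet is
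$\Img x>0$. Since $Q_a\ge0$ for real $x$, we have $Q_a=u_a^\#u_a$, where
$u_a(x)$ is a polynomial of degree $q_a$ and
$u^\#(x)=\overline{u(\bar x)}$. With $U=\diag u_a$ consider
\begin{equation}
{\cal M}(x)=U^\#(x)\,\kappa\,U(x)/x .
\end{equation}
For $s'=s_0+y^2$ we have
\[
\frac{x}{s'-s}=\frac12\left[\frac1{y-x}+\frac1{-y-x}\right].
\]
So for $a\ne b$ the function $\kappa_{ab}/x$ is the Cauchy integral of
the even measure $d\delta'_{ab}/2y^2$ on the real $y$ axis. By
(\ref{mom2}) and evenness, its moments vanish up to the order
$q_a+q_b-2$. The polynomial $u_a^\#u_b$, of degree $q_a+q_b$, can
therefore be taken under the integral at the cost of a constant only.
The diagonal elements are read off from (\ref{L}). Altogether
\begin{gather*}
{\cal M}=C-\frac{\diag\beta_a}{x}+x\diag\alpha_a
+\int\left[\frac1{y-x}-\frac y{1+y^2}\right]d\Omega(y),\\
d\Omega=\frac1{2y^2}\,V^\dagger
\bigl(d\hat\nu+Q^{1/2}\varrho\,Q^{1/2}ds'/\pi\bigr)V\ \ge\ 0 .
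\end{gather*}
Here $V(y)$ is the diagonal matrix of the phases of $u_a(y)$. The
constant $C$ is Hermitian, because ${\cal M}(\bar x)^\dagger={\cal M}(x)$.

Thus ${\cal M}$ is a Herglotz function of $x$. Its determinant does not
vanish identically, since $\kappa$ is invertible at small $s\ne0$. So
$-{\cal M}^{-1}$ is a Herglotz function too, and
\[
x\,g=U\,(-{\cal M}^{-1})\,U^\#
=\mbox{polynomial}+(1+x^2)^{l'}\int\frac{d\omega(y)}{(1+y^2)^{l'}(y-x)}
\]
for some $l'$ and $d\omega\ge0$. This holds in both half--planes of
$x$. But $g$ depends only on $x^2$, so we may keep the odd part of the
right--hand side. This replaces $1/(y-x)$ by $x/(y^2-x^2)$. After
division by $x$ we get exactly (\ref{KL}) with $s_1=s_0$. We have proved:

\begin{result}{Result 4}
Consider any finite set of symmetric traceless tensor fields with given
absorptive parts. If an admissible dressing exists, every field passes
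the parity test (\ref{test}) with $\rho^-$. If every field passes it
with $\rho^+$, an admissible dressing exists, and it can be chosen with
no singularities on the first sheet other than on the cut.

The test is therefore necessary and sufficient for one field of any
integer spin. The same is true for any number of mixed fields whose
absorptive parts are nondegenerate, in the sense that
$\rho_j^-\ge c\,\rho_j^+$ at large $s$ for some $c>0$.
\end{result}

In all cases the test requires $\int\rho_j\,ds/s^2<\infty$. For a
vector field it requires in addition that at least one of
$\int\rho_T\,ds/s$ and $\int\rho_L\,ds/s$ converge. For rank 2 there
are two additional conditions. The integral $\int\rho_j\,ds/s$ must
converge either for $j=1$ or for both $j=0,2$, and $\int\rho_j\,ds$
must converge for at least one $j$.

If all $\rho_j$ behave as $s^b$, the test is passed exactly when
$b<1-n$. If instead the components of one parity vanish, the others may
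grow as $s^b$ with any $b<1$, however large the spin.

\sect{7.\ Discussion.}

The requirement of~\cite{K}, that the extra components of a field stay
unphysical after dressing, has thus been turned into explicit
conditions. Up to spin 2 they can be met with ordinary subtractions, if
the loops are soft enough and the matrix $Z$ has the right signature.
From spin 3 on, Result~3 shows that mixing with further fields is
unavoidable. Result~4 says for which loops it is sufficient.

Several ingredients are old. The condition $\int\rho\,ds/s^2<\infty$ and
the inequality $Z\ge0$ for one scalar go back to Lehmann, Symanzik and
Zimmermann~\cite{LSZ}. Result~1 is a matrix version of their argument.
The poles which we add to $K_0$ are of the Castillejo--Dalitz--Dyson
type~\cite{CDD}. For a vector field, the conflict between positivity
and (\ref{C}) at $k=0$ is the one behind Schwinger terms~\cite{Sch}.
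The pole in Result~2 is a loop analogue of the Boulware--Deser
mode~\cite{BD}. In~\cite{KNT} the K\"all\'en--Lehmann representation was
shown to fail for particular spin 1 self--energies, and the counting
of~\cite{HK} concerns one function with a given asymptotic form.
Results~3 and~4 apply to arbitrary spin and to all subtractions at
once, and they assume no asymptotic form of the absorptive parts.

Loops with $\rho^{(j)}\sim s$ or faster growth already violate the
condition on $I_{-1}$. In an effective theory the resulting singularity
may lie beyond the range of validity, and we have not estimated its
position. The results matter most when a dressed propagator is used at
all energies, as in dispersive descriptions of resonances. There the
test shows how soft the form factors must be.

Some limitations should be stated. Result~4 is an existence statement,
and it does not prescribe the masses and widths of the resonances. It
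controls the propagator of the fields $\Phi_a$, which determines the
amplitudes, but not that of the auxiliary fields. For degenerate
absorptive matrices a gap remains between the conditions with $\rho^-$
and $\rho^+$. Results~1 and~2 cover such matrices only up to spin 2 and
for the subtractions specified there. Half--integer spins, where the
conditions at zero are different, have not been considered.

\sect{Appendix.}

We collect here the formulae for the tensor field.

\head{Covariant structures.}

The general quadratic form is
\[
f_1h_{\mu\nu}h^{\mu\nu}+f_2(h^\mu_\mu)^2+f_3(p^\mu h_{\mu\nu})^2
+f_4(p^\mu p^\nu h_{\mu\nu})h^\lambda_\lambda+f_5(p^\mu p^\nu h_{\mu\nu})^2,
\]
with $f_i(s)$ regular at zero. In the rest frame it gives
\begin{gather*}
K^{(2)}=f_1,\qquad K^{(1)}=-f_1-sf_3/2,\qquad K_{tt}=f_1+3f_2,\\
K_{ht}=-\sqrt3\,(f_2+sf_4/2),\qquad K_{hh}=f_1+f_2+s(f_3+f_4)+s^2f_5 .
\end{gather*}
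The Fierz--Pauli values $f_1=-f_2=s-M^2$, $f_4=-f_3=2$, $f_5=0$ lead to
(\ref{FPb}). Regularity of the $f_i$ is equivalent to
\begin{gather*}
K^{(1)}(0)=-K^{(2)}(0),\qquad \sqrt3\,K_{ht}(0)=K^{(2)}(0)-K_{tt}(0),\\
K_{hh}+2K^{(1)}+\tfrac2{\sqrt3}K_{ht}+\tfrac23K^{(2)}+\tfrac13K_{tt}=O(s^2).
\end{gather*}

\head{Subtractions.}

With the form (\ref{Z}) in each block, $K^{(2)}$ and $K_{tt}$ contain
two constants each. The functions $K^{(1)}$ and $K_{ht}$ contain one
each, and $K_{hh}$ contains none. In particular
\begin{gather*}
K_{hh}=\frac1\pi\int\frac{\rho_{hh}\,ds'}{s'-s},\qquad
K_{ht}=Z_{\chi t}+\frac1\pi\int\frac{\rho_{ht}\,ds'}{s'-s},\\
K_{tt}=Z_{tt}\,s+K_{tt}(0)+\frac s\pi\int\frac{\rho_{tt}\,ds'}{s'(s'-s)} .
\end{gather*}
The four conditions at zero fix the constants in $K^{(1)}$, $K_{ht}$
and $K_{tt}$. The two constants in $K^{(2)}$ remain free and set the
mass and the normalization.

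The transitions to a scalar $\varphi$ and to a vector $V$ add the
conditions
\[
K_{h\varphi}+K_{t\varphi}/\sqrt3=O(s),\qquad
K_{hV}+\sqrt2\,K_{vV}+K_{tV}/\sqrt3=O(w^3).
\]
They fix one constant in $K_{t\varphi}$ and one in $K_{tV}$.

\head{Full propagators.}

Without partners, and for real $K_{ht}$ below threshold, they are
\begin{gather*}
\Pi^{(2)}=\frac1{K^{(2)}},\qquad \Pi^{(1)}=\frac1{K^{(1)}},\\
\Pi_{hh}=\frac{K_{tt}}D,\qquad\Pi_{ht}=-\frac{K_{ht}}D,\qquad
\Pi_{tt}=\frac{K_{hh}}D,\qquad D=K_{hh}K_{tt}-K_{ht}^2 .
\end{gather*}

\end{document}
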